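\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1.}~}
  {\hfill$\square$\smallskip\par}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Odi}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\allowdisplaybreaks

\title[The error term in the Goldbach average]{Size and large values of the error term\\ in the average of Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $R(n)=\sum_{a+b=n}\Lambda(a)\Lambda(b)$, with $\Lambda$ the von Mangoldt function. For a positive integer $N$ define $E(N)$ by
\[
\sum_{n=1}^{N}R(n)
=\frac{N^2}{2}-2\sum_{\rho}\frac{N^{\rho+1}}{\rho(\rho+1)}+E(N),
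\]
the sum on the right being over the non-trivial zeros of $\zeta(s)$. Languasco and Zaccagnini \cite{LZ} showed that the Riemann Hypothesis (RH) implies $E(N)\ll N\log^3N$. We sharpen their theorem in two ways. The first concerns every large $N$.

\begin{Theorem}\label{all-Th}
Assume RH. Then, as $N\to\infty$,
\[
|E(N)|\le (C_0+o(1))\,N\log^3N,
\qquad C_0=\frac{191}{1176\pi}=0.0516\dots
\]
If RH holds for all Dirichlet $L$-functions (GRH), one may take $C_0=149/(960\pi)<1/20$.
\end{Theorem}

The second shows that $E(N)$ has Gaussian tails at the smaller scale $N\log^{5/2}N$.

\begin{Theorem}\label{exp-Th}
Assume RH. There is an absolute constant $c\in(0,1/2]$ such that, uniformly for $X\ge2$,
\begin{equation}\label{master}
\sum_{2\le N\le X}\frac1N
\Bigl\{\exp\Bigl(\frac{c\,E(N)^2}{N^2\log^5X}\Bigr)-1\Bigr\}\ll1 .
\end{equation}
\end{Theorem}

All terms in \eqref{master} are non-negative, and the single term $N=X$ already gives the theorem of \cite{LZ}. The whole sum gives the following.

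\begin{Corollary}
Assume RH and let $X\ge2$.
\begin{enumerate}[(i)]
\item For $V>0$, the integers $N\in[2,X]$ with $|E(N)|>VN\log^{5/2}X$ are $\mathcal O(Xe^{-cV^2})$ in number, and the sum of their reciprocals is $\mathcal O(1/(e^{cV^2}-1))$.
\item For $0<\eps\le1$ we have $|E(N)|\le\eps N\log^3N$ for all but $\mathcal O(X^{1-c\eps^2})$ integers $N\le X$.
\item There is a set $\mathcal E$ of positive integers with $\sum_{N\in\mathcal E}1/N<\infty$ such that, for $N\notin\mathcal E$,
\[
\sum_{n=1}^{N}R(n)
=\frac{N^2}{2}-2\sum_{\rho}\frac{N^{\rho+1}}{\rho(\rho+1)}
+\Odi{N(\log N)^{5/2}(\log\log\log N)^{1/2}}.
\]
\end{enumerate}
\end{Corollary}

A machine-checked proof of GRH has recently been released by Alp\"oge, with Claude; see Banks \cite{Banks} for an account. We keep the hypotheses in our statements to show what is used. Granting that result, all of them are unconditional.

The sum over zeros was found by Fujii \cite{Fujii}, who obtained $E(N)\ll(N\log N)^{4/3}$ on RH; see also Granville \cite{Granville}. Bhowmik and Schlage-Puchta \cite{BSP} lowered this to $N\log^5N$ and showed that $E(N)=\Omega(N\log\log N)$. The bound of \cite{LZ} was proved again by Goldston and Yang \cite{GY} and by Goldston and Suriajaya \cite{GS}. The latter also deduce $E(N)=o(N\log^3N)$ and $E(N)\ll N\log^2N$ from conjectures on the pair correlation of zeros. We know of no numerical constant for the bound $N\log^3N$ in the literature. The explicit estimate of Bhowmik, Ernvall-Hyt\"onen and Paloj\"arvi \cite{BEP}, in which the sum over zeros is truncated, takes on RH the shape $13.149\,N\log^5N$ for $\log N\ge10^6$. Unlike them, we do not compute the point from which our bound is valid.

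There is also a local result.

\begin{Theorem}\label{short-Th}
Assume RH, and let $2\le H\le X$ and $V\ge1$. All but $\mathcal O(He^{-V^2})$ integers $N\in[X,X+H]$ satisfy
\[
E(N)\ll N\log^3(2X/H)+VN(\log N)^2(\log H)^{1/2}.
\]
\end{Theorem}

In particular $E(N)=o(N\log^3N)$ for almost all $N$ in every interval $[X,X+H]$ with $H=X^{1-o(1)}$, $H\le X$.

One would like to have $E(N)=o(N\log^3N)$ with no exceptions, and we do not prove this. Our last result shows that the corresponding statement is false for a very small perturbation of the weights attached to the primes. For an arithmetic function $f$ put
\[
D_f(N)=\sum_{a+b\le N}(f(a)-1)(f(b)-1),
\]
where $a,b\ge1$. By Lemma \ref{identity} below, $E(N)=D_\Lambda(N)+\Odi{N}$.

\begin{Theorem}\label{limit-Th}
Assume RH and let $0<\eps<1/10$. There is an arithmetic function $f\ge0$ such that
\begin{enumerate}[(a)]
\item $|f(n)-\Lambda(n)|\le n^{-1/2+\eps}\Lambda(n)$ for all $n$;
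\item $\sum_n(f(n)-\Lambda(n))n^{-s}$ continues holomorphically to $\Re s>1/2$, and has modulus at most $\eps\log(|\Im s|+2)$ there;
\item $D_f(N)=\Omega(N\log^3N)$, and $|D_f(N)|\gg_\eps N\log^{5/2}N$ on a set of positive upper density.
\end{enumerate}
\end{Theorem}

Thus an argument that is insensitive to perturbations satisfying (a) and (b) can lower neither the exponent $3$ in Theorem \ref{all-Th} nor the exponent $5/2$ in the Corollary.

As in \cite{LZ}, we use the infinite exponential sum of Hardy and Littlewood and cut the circle into $\Odi{\log N}$ dyadic arcs, each of which contributes $\Odi{N\log^2N}$. For Theorem \ref{all-Th} we express the total mass of the arcs through Montgomery's form factor. For Theorems \ref{exp-Th} and \ref{short-Th} the main observation is that, as a function of $N$, the integral is an average of lacunary trigonometric polynomials. The contributions of the arcs therefore add in square. Exponential integrability of lacunary series and its proof by Riesz products are classical, see Zygmund \cite{Zygmund}; compare also Chang, Wilson and Wolff \cite{CWW}. Part (iii) of the Corollary is modelled on a theorem of Gallagher \cite{Gallagher} on $\psi(x)-x$.

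\section{Setting of the circle method}

For real $Y\ge1$ and $|\alpha|\le1/2$ we put
\[
z=\frac1Y-2\pi i\alpha,\qquad v=\frac1{Y|z|},\qquad
U(z)=\sum_{n=1}^\infty(\Lambda(n)-1)e^{-nz},
\]
and $e(x)=\exp(2\pi ix)$. Then $|z|<4$, $1/(4Y)<v\le1$ and $|1-e^{-z}|\gg|z|$. On each of the ranges $\alpha>0$ and $\alpha<0$ we have
\begin{equation}\label{change}
\frac{|\dx\alpha|}{|z|^2}=\frac{Y}{2\pi}\,\frac{|\dx v|}{(1-v^2)^{1/2}} .
\end{equation}
The letters $\gamma,\gamma'$ denote positive ordinates of zeros of $\zeta(s)$, counted with multiplicity, and $\delta=\gamma-\gamma'$. We freely use the fact that $[t,t+1]$ contains $\Odi{\log(t+2)}$ ordinates.

\begin{Lemma}\label{identity}
For $N\ge1$ and any $Y\ge1$ we have $E(N)=D_\Lambda(N)+\Odi{N}$ and
\[
D_\Lambda(N)=e^{N/Y}\int_{-1/2}^{1/2}\frac{U(z)^2}{1-e^{-z}}\,e(-N\alpha)\,\dx\alpha .
\]
\end{Lemma}

\begin{Proof}
Multiplying out,
\[
D_\Lambda(N)=\sum_{n\le N}R(n)-2\sum_{a\le N}(N-a)\Lambda(a)+\frac{N(N-1)}2 .
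\]
By Theorem 28 of Ingham \cite{Ingham}, the sum over $a$ is $N^2/2-\sum_\rho N^{\rho+1}/(\rho(\rho+1))+\Odi{N}$. This gives the first claim. The second holds because $U(z)^2/(1-e^{-z})=\sum_N D_\Lambda(N)e^{-Nz}$.
\end{Proof}

Next comes a form of the explicit formula of Hardy and Littlewood \cite{HL}. Set
\[
c_\gamma=e^{\pi\gamma/2}\,\Gamma(\tfrac12+i\gamma),\qquad
Z(Y,v)=\sum_{\gamma}c_\gamma e^{-\gamma v}(Yv)^{i\gamma}.
\]
Stirling's formula gives
\begin{equation}\label{stirling}
c_\gamma=(2\pi)^{1/2}e^{i(\gamma\log\gamma-\gamma)}\bigl(1+\Odi{1/\gamma}\bigr).
\end{equation}

\begin{Lemma}\label{explicit}
Assume RH. Then $|z|^{1/2}|U(z)|=|Z(Y,v)|+\Odi{\log^2(2/v)}$.
\end{Lemma}

\begin{Proof}
By conjugation we may suppose that $\alpha\le0$. Write $\arg z=\pi/2-\phi$, so that $0<\phi\le\pi/2$ and $\sin\phi=v$. In
\[
\sum_n\Lambda(n)e^{-nz}=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(s)\Gamma(s)z^{-s}\,\dx s
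\]
we move the path to $s=-1/2+it$. There the integrand is $\ll(1+|t|)^{-1}e^{-v|t|}\log(2+|t|)$. Since $\sum_ne^{-nz}=1/z+\Odi{1}$, we obtain
\[
U(z)=-\sum_\rho\Gamma(\rho)z^{-\rho}+\Odi{\log^2(2/v)}.
\]
Multiply by $z^{1/2}$. The zeros in the lower half-plane contribute $\Odi{1}$, while for $\rho=1/2+i\gamma$ we have $\Gamma(\rho)z^{1/2-\rho}=c_\gamma e^{-\gamma\phi}(Yv)^{i\gamma}$. As $0\le\phi-v\ll v^3$, replacing $\phi$ by $v$ costs $\ll v^3\sum_\gamma\gamma e^{-\gamma v}\ll1$.
\end{Proof}

Let
\[
F(\xi)=F(\xi,T)=\frac{2\pi}{T\log T}\sum_{\gamma,\gamma'\le T}T^{i\xi\delta}\frac4{4+\delta^2}.
\]
This function is even and non-negative. On RH, Montgomery's theorem \cite{Montgomery}, in the form of Lemma 8 of Goldston and Montgomery \cite{GM}, states that as $T\to\infty$
\begin{equation}\label{mont}
F(\xi)=(1+o(1))\bigl(T^{-2|\xi|}\log T+|\xi|\bigr)
\qquad\text{uniformly for }|\xi|\le1 .
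\end{equation}
On GRH, Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} proved that for every $\eps>0$
\begin{equation}\label{ggos}
F(\xi)\ge\tfrac32-\xi-\eps\qquad\text{for }1\le\xi\le\tfrac32-2\eps,\quad T\ge T(\eps).
\end{equation}
We also need a standard consequence of \eqref{mont}:
\begin{equation}\label{pairs}
\#\{\gamma,\gamma'\le T:\ |\delta|\le h\}\ll(1+h\log T)\,T\log T
\qquad(T\ge2,\ h\ge0).
\end{equation}
Indeed, integrating \eqref{mont} against $1-|\xi|$ gives the case $h=1/\log T$. Hence the numbers $n_j$ of ordinates in consecutive subintervals of $(0,T]$ of length $1/\log T$ satisfy $\sum n_j^2\ll T\log T$. The general case follows from $2n_in_j\le n_i^2+n_j^2$.

For $k\ge0$ we measure the $k$-th dyadic arc by
\[
\beta_k(Y)=\frac1Y\int_{\substack{|\alpha|\le1/2\\ 2^k\le Y|z|<2^{k+1}}}\frac{|U(z)|^2}{|z|}\,\dx\alpha .
\]
This vanishes if $2^k>4Y$. The first bound below is a variant of those of Saffari and Vaughan \cite{SV} and of Languasco and Perelli \cite{LP}. The second corresponds to Selberg's logarithmically averaged estimate \cite{Selberg}.

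\begin{Lemma}\label{arcs}
Assume RH. For $k\ge0$, $Y\ge1$ and $X\ge2$ we have
\[
\beta_k(Y)\ll(k+1)^2,\qquad
\int_1^X\beta_k(Y)\frac{\dx Y}{Y}\ll(k+1)\log X .
\]
\end{Lemma}

\begin{Proof}
We first show that, for bounded coefficients $a_\gamma$ and $T\ge1$,
\begin{equation}\label{block}
\int_{1/(2T)}^{1/T}\Bigl|\sum_\gamma a_\gamma e^{-\gamma v}v^{i\gamma}\Bigr|^2\dx v
\ll\frac1T\sum_\gamma|a_\gamma|^2e^{-\gamma/(4T)}\log\gamma .
\end{equation}
Fix a smooth $w\ge0$, supported in $[1/4,2]$ and at least $1$ on $[1/2,1]$. Two integrations by parts give
\[
\int w(Tv)e^{-(\gamma+\gamma')v}v^{i\delta}\,\dx v
\ll\frac{e^{-(\gamma+\gamma')/(8T)}}{T(1+\delta^2)} .
\]
Now \eqref{block} follows on expanding the square, using $2xy\le x^2+y^2$ and $\sum_{\gamma'}(1+\delta^2)^{-1}\ll\log\gamma$.

Since $Z(Y,v)\ll1$ for $v\ge1/2$, Lemma \ref{explicit} and \eqref{change} give $\beta_0(Y)\ll1$. For $k\ge1$ and $T=2^k$ they give
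\begin{equation}\label{betaZ}
\beta_k(Y)\ll1+\int_{1/(2T)}^{1/T}|Z(Y,v)|^2\,\dx v .
\end{equation}
The first claim is now a consequence of \eqref{block}.

For the second, put $L=\log X$. We may suppose that $T\le4X$. Write $Y=e^u$ and majorize the indicator of $[0,L]$ by $\max(0,2-|u|/L)$. For $v\ge1/(2T)$ this yields
\[
\int_1^X|Z(Y,v)|^2\frac{\dx Y}Y
\ll L\sum_{\gamma,\gamma'}\frac{e^{-(\gamma+\gamma')/(2T)}}{1+L^2\delta^2}.
\]
By \eqref{pairs}, $\sum_{\gamma,\gamma'\le t}(1+L^2\delta^2)^{-1}\ll(1+L^{-1}\log t)\,t\log t$. We use this with $t=2^jT$, $j\ge0$. Since $\log T\ll L$, the right-hand side above is $\ll LT\log T$. Integrating over $v$ and using \eqref{betaZ} completes the proof.
\end{Proof}

The next lemma limits the mass that $F$ can concentrate near one point. The device of translating a triangle is taken from Goldston \cite{Goldston}; it is developed systematically by Carneiro, Chandee, Chirre and Milinovich \cite{CCCM}. Put
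\[
W(u)=\exp(1+u-e^u),\qquad
Q(T,x)=\int_{-\infty}^{\infty}W(u)\Bigl|\sum_{\gamma\le T}(xe^u)^{i\gamma}\Bigr|^2\dx u ,
\]
and note that $0<W(u)\le1$ and $W(u)\ll e^{-|u|}$.

\begin{Lemma}\label{spike}
Assume RH. As $T\to\infty$ we have, uniformly for $a\ge1$,
\[
Q(T,T^a)\le(m(a)+o(1))\frac{T\log^2T}{2\pi},
\qquad m(a)=\min\Bigl(1,\frac{1+6a}8\Bigr).
\]
On GRH this holds with $m(a)=\min(1,(1+3a)/5)$.
\end{Lemma}

\begin{Proof}
Let $\ell=\log T$, $\eta=\ell^{-1/2}$ and $\Phi(\xi)=2\pi(T\ell)^{-1}|\sum_{\gamma\le T}T^{i\xi\gamma}|^2$. Then $F$ is the convolution of $\Phi$ with the probability density $\ell e^{-2\ell|\xi|}$. So for an interval $A$ with $\eta$-neighbourhood $A'$ we have
\begin{equation}\label{PhiF}
(1-e^{-2\eta\ell})\int_A\Phi(\xi)\,\dx\xi\le\int_{A'}F(\xi)\,\dx\xi .
\end{equation}
For fixed $b\in(0,1]$ the function $K_b(\xi)=\max(0,1-|\xi|/b)$ has a non-negative Fourier transform. Integrating the definition of $F$ term by term and using \eqref{mont}, we get for every real $a$
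\begin{equation}\label{triangle}
\int K_b(\xi-a)F(\xi)\,\dx\xi\le\int K_b(\xi)F(\xi)\,\dx\xi=1+\frac{b^2}3+o(1).
\end{equation}
In particular the integrals of $F$ over unit intervals are uniformly bounded, and by \eqref{PhiF} so are those of $\Phi$. Hence, by \eqref{PhiF} and \eqref{triangle},
\begin{align}
\notag
\frac{2\pi Q(T,T^a)}{T\ell^2}
&=\int W(\ell(\xi-a))\Phi(\xi)\,\dx\xi
\le\int_{|\xi-a|\le2\eta}F(\xi)\,\dx\xi+o(1)\\
\label{subtract}
&\le1+\frac{b^2}3-\int_{|\xi-a|>2\eta}K_b(\xi-a)F(\xi)\,\dx\xi+o(1).
\end{align}
The last integral is non-negative and $b$ is arbitrary, so the left-hand side is at most $1+o(1)$.

Now let $a=1+d$ with $0\le d\le1/2$, and take $b=1/2$. By \eqref{mont}, the range $\xi\le1$ contributes to the last integral, up to $o(1)$,
\[
\int_{1/2+d}^1(2\xi-1-2d)\,\xi\,\dx\xi=\frac5{24}-\frac{3d}4+\frac{d^2}2+\frac{d^3}3 .
\]
So \eqref{subtract} is at most $7/8+3d/4+o(1)=(1+6a)/8+o(1)$. On GRH, by \eqref{ggos}, the range $1\le\xi\le3/2$ contributes in addition at least
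\[
\int_0^{1/2}(1-2|x-d|)\bigl(\tfrac12-x\bigr)\dx x-o(1)
=\frac1{12}+\frac d4-d^2+\frac{2d^3}3-o(1).
\]
Then \eqref{subtract} is at most $19/24+d/2+d^2/2-d^3+o(1)$. Since $d^2/2-d^3\le d/10$, this is at most $(4+3d)/5+o(1)=(1+3a)/5+o(1)$.
\end{Proof}

The last lemma involves no arithmetic.

\begin{Lemma}\label{lacunary}
Let $I$ be a closed interval of length $H\ge1$. Let $g\in L^1[-1/2,1/2]$ be such that $G(N)=\int_{-1/2}^{1/2}g(\alpha)e(-N\alpha)\,\dx\alpha$ is real for all integers $N$. Partition $[-1/2,1/2]$ into the sets
\[
A_0=\{H|\alpha|<2\},\qquad A_j=\{2^j\le H|\alpha|<2^{j+1}\}\quad(j\ge1),
\]
and put $b_j=\int_{A_j}|g|$. If $\sigma>0$ and $\sigma^2\ge\sum_{j\ge1}b_j^2$, then for $V\ge0$
\[
\#\{N\in I\cap\mathbb Z:\ |G(N)|>b_0+V\sigma\}\le5He^{-V^2/6}.
\]
\end{Lemma}

\begin{Proof}
For $r=1,2,3$ let $\mathcal J_r$ be the finite set of $j\ge1$ with $j\equiv r\bmod3$ and $b_j>0$, and put
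\[
G_r(N)=\Re\sum_{j\in\mathcal J_r}\int_{A_j}g(\alpha)e(-N\alpha)\,\dx\alpha .
\]
Then $|G-G_1-G_2-G_3|\le b_0$. Fix $r$, and choose independent random points $\alpha_j\in A_j$, $j\in\mathcal J_r$, with densities $|g|/b_j$. Then $G_r(N)$ is the expectation of
\[
P(N)=\sum_{j\in\mathcal J_r}b_j\cos(2\pi N\alpha_j-\theta_j),\qquad\theta_j=\arg g(\alpha_j).
\]
Fix the $\alpha_j$ for the moment. For real $\lambda$, convexity gives
\begin{equation}\label{riesz}
e^{\lambda P(N)}\le\prod_{j\in\mathcal J_r}
\bigl(\cosh(\lambda b_j)+\sinh(\lambda b_j)\cos(2\pi N\alpha_j-\theta_j)\bigr).
\end{equation}
On expanding the product we find the constant $\prod\cosh(\lambda b_j)$ and multiples of $e(N\omega)$, where $\omega$ is a non-empty sum $\sum\pm\alpha_j$ over distinct indices. Let $J$ be the largest index in $\omega$. Consecutive $|\alpha_j|$ have ratio at least $4$, so $\frac23|\alpha_J|\le|\omega|\le\frac43|\alpha_J|$. As $|\alpha_J|\le1/2$, the distance of $\omega$ from the integers satisfies $\Vert\omega\Vert\ge\frac23|\alpha_J|>1/H$.

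With $x_0$ the midpoint of $I$, let
\[
\mu(x)=\frac{\pi^2}4\Bigl(\frac{\sin(\pi(x-x_0)/H)}{\pi(x-x_0)/H}\Bigr)^2 .
\]
Then $\mu\ge1$ on $I$. By Poisson summation, $\sum_{N\in\mathbb Z}\mu(N)e(N\omega)$ equals $\pi^2H/4$ for $\omega=0$ and vanishes for $\Vert\omega\Vert\ge1/H$. We multiply \eqref{riesz} by $\mu(N)$, sum over $N$, and take expectations. Jensen's inequality and $\cosh x\le e^{x^2/2}$ give
\[
\sum_{N\in I}e^{\lambda G_r(N)}\le\frac{\pi^2H}4\exp\Bigl(\frac{\lambda^2}2\sum_{j\in\mathcal J_r}b_j^2\Bigr).
\]
By H\"older's inequality, $\sum_{N\in I}e^{\lambda(G_1+G_2+G_3)(N)}\le\frac14\pi^2He^{3\lambda^2\sigma^2/2}$. The lemma follows on taking $\lambda=\pm V/(3\sigma)$, since $\pi^2/2<5$.
\end{Proof}

\section{Proof of Theorem \ref{all-Th}}

Let $N$ be large, $Y=N$, $L=\log N$ and $T_0=N/L$. For $|z|\le1/L$ we have $1-e^{-z}=z(1+\Odi{1/L})$. Hence Lemma \ref{identity} gives
\begin{equation}\label{split}
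|E(N)|\le(e+o(1))I_1+\Odi{I_2+N},
\end{equation}
where $I_1$ and $I_2$ are the integrals of $|U(z)|^2/|z|$ over the parts of $[-1/2,1/2]$ on which $|z|\le1/L$ and $|z|>1/L$ respectively.

\medskip
\paragraph{\textbf{Estimation of $I_2$}}
Here $N/L<N|z|<4N$, so only $\Odi{\log L}$ dyadic arcs occur. By Lemma \ref{arcs},
\begin{equation}\label{I2}
I_2\ll NL^2\log L .
\end{equation}

\paragraph{\textbf{Estimation of $I_1$}}
By Lemma \ref{explicit} and \eqref{change},
\[
I_1=\frac N\pi\int_{1/T_0}^1\bigl(|Z(N,v)|+\Odi{\log^2(2/v)}\bigr)^2\frac{\dx v}{(1-v^2)^{1/2}} .
\]
By \eqref{block}, the integral of $|Z|^2$ over $[2^{-k-1},2^{-k}]$ is $\ll(k+1)^2$, and so its integral over $[1/T_0,1]$ is $\ll L^3$. Moreover $Z\ll1$ for $v\ge1/2$, and $(1-v^2)^{-1/2}=1+\Odi{v^2}$ for $v\le1/2$. The Cauchy--Schwarz inequality therefore gives
\[
I_1=\frac N\pi\int_{1/T_0}^1|Z(N,v)|^2\,\dx v+\Odi{NL^{3/2}}.
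\]
Again by \eqref{block}, the part of $Z$ with $\gamma>T_0$ has square integral
\[
\ll L^2\sum_{2^k\le T_0}\exp(-T_0/2^{k+3})\ll L^2
\]
over $[1/T_0,1]$. We remove this part by the Cauchy--Schwarz inequality and then enlarge the range of integration. This gives
\begin{equation}\label{I1}
I_1\le\frac N\pi J+\Odi{NL^{5/2}},
\end{equation}
where
\[
J=\int_0^\infty\Bigl|\sum_{\gamma\le T_0}c_\gamma e^{-\gamma v}(Nv)^{i\gamma}\Bigr|^2\dx v
=\sum_{\gamma,\gamma'\le T_0}c_\gamma\overline{c_{\gamma'}}\,
\frac{N^{i\delta}\,\Gamma(1+i\delta)}{(\gamma+\gamma')^{1+i\delta}} .
\]

\paragraph{\textbf{Evaluation of $J$}}
Put $M=\max(\gamma,\gamma')$. Since $M\le(1+|\delta|)\min(\gamma,\gamma')$, we have
\[
\int_{\gamma'}^{\gamma}\log t\,\dx t=\delta\log\frac{\gamma+\gamma'}2+\Odi{\frac{(1+|\delta|)^3}M},
\qquad
\frac1{\gamma+\gamma'}=\frac1{2M}+\Odi{\frac{|\delta|}{M^2}}.
\]
By \eqref{stirling} and the decay of $\Gamma(1+i\delta)$, the general term of $J$ is therefore
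\[
\frac\pi M\Bigl(\frac N2\Bigr)^{i\delta}\Gamma(1+i\delta)+\Odi{\frac{e^{-|\delta|}}{M^2}} .
\]
The error terms sum to $\Odi{1}$. We insert the identities
\[
\Gamma(1+i\delta)=\frac1e\int_{-\infty}^\infty W(u)e^{i\delta u}\,\dx u,
\qquad
\frac1M=\int_M^{T_0}\frac{\dx T}{T^2}+\frac1{T_0},
\]
and obtain
\begin{equation}\label{JQ}
\frac e\pi J=\int_2^{T_0}Q(T,N/2)\frac{\dx T}{T^2}+\frac{Q(T_0,N/2)}{T_0}+\Odi{1}.
\end{equation}

\paragraph{\textbf{End of the proof}}
If $T=N^\theta\in[2,T_0]$, then $N/2=T^a$ with $1\le a\le1/\theta$. The function $m$ of Lemma \ref{spike} is non-decreasing, and the range $T\le L$ contributes trivially $\Odi{L^2}$ to \eqref{JQ}. So that lemma and \eqref{split}--\eqref{JQ} give
\[
|E(N)|\le\frac{NL^3}{2\pi}\Bigl(\int_0^1\theta^2m(1/\theta)\,\dx\theta+o(1)\Bigr).
\]
On RH and on GRH respectively, the integral equals
\[
\frac13-\int_{6/7}^1\frac{7\theta^2-6\theta}8\,\dx\theta=\frac{191}{588}
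\qquad\text{and}\qquad
\frac13-\int_{3/4}^1\frac{4\theta^2-3\theta}5\,\dx\theta=\frac{149}{480}.
\]
This proves Theorem \ref{all-Th}.

\section{Proof of Theorems \ref{exp-Th} and \ref{short-Th}}

Let $L=\log X$. We apply Lemma \ref{lacunary} to $g=U(z)^2/(1-e^{-z})$, for which $|g|\ll|U(z)|^2/|z|$. By Lemma \ref{identity} its Fourier coefficients $G(N)$ are real, and
\begin{equation}\label{EG}
E(N)\ll|G(N)|+N\qquad(Y\le N\le2Y).
\end{equation}

\paragraph{\textbf{A single scale}}
Let $1\le Y\le X$ and $B(Y)=1+\sum_{k\ge0}\beta_k(Y)^2$. Only indices with $2^k\le4X$ occur. Hence Lemma \ref{arcs} gives, with an absolute constant $C_1$,
\begin{equation}\label{B-bounds}
B(Y)\le C_1L^5,\qquad
\int_1^XB(Y)\frac{\dx Y}Y\ll L+\sum_{2^k\le4X}(k+1)^3L\ll L^5 .
\end{equation}
Take $H=Y$ and $I=[Y,2Y]$ in Lemma \ref{lacunary}. On $A_j$ we have $Y|z|\asymp2^j$, so $\sum_{j\ge0}b_j^2\ll Y^2B(Y)$. By \eqref{EG} there is an absolute $C_2$ such that, for all $V\ge0$,
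\[
\#\{Y\le N\le2Y:\ |E(N)|>C_2(1+V)NB(Y)^{1/2}\}\le5Ye^{-V^2/6}.
\]
With $c_1=1/(24C_2^2)$ it follows that
\begin{equation}\label{one-scale}
\sum_{Y\le N\le2Y}\exp\Bigl(\frac{c_1E(N)^2}{N^2B(Y)}\Bigr)\ll Y .
\end{equation}

\paragraph{\textbf{Summation over the scales}}
Put $c=\min(1/2,c_1/C_1)$. For $0\le\lambda\le1$ we have $e^{\lambda x}-1\le\lambda(e^x-1)$. Using this with $\lambda=B(Y)/(C_1L^5)$, we deduce from \eqref{one-scale} that
\[
\sum_{Y\le N\le2Y}\Bigl\{\exp\Bigl(\frac{cE(N)^2}{N^2L^5}\Bigr)-1\Bigr\}\ll\frac{YB(Y)}{L^5}.
\]
Integrate over $[1,X]$ against $\dx Y/Y^2$. By \eqref{B-bounds} the right-hand side gives $\Odi{1}$. On the left, every $N\in[2,X]$ receives the weight $\int_{N/2}^NY^{-2}\dx Y=1/N$, and the other terms are non-negative. This proves Theorem \ref{exp-Th}.

\medskip
\paragraph{\textbf{Deduction of the Corollary}}
From \eqref{master} we have
\begin{equation}\label{unweighted}
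\sum_{2\le N\le X}\exp\Bigl(\frac{cE(N)^2}{N^2L^5}\Bigr)\ll X .
\end{equation}
Part (i) is immediate from \eqref{master} and \eqref{unweighted}. An integer $N\in(X/2,X]$ that is exceptional in (ii) contributes $\gg X^{c\eps^2}$ to \eqref{unweighted}, and (ii) follows on summing over dyadic ranges. For (iii) apply (i) with $X_r=\exp(2^r)$ and $V_r^2=(2/c)\log r$, for each integer $r\ge3$. Let $\mathcal E$ consist of the integers $N\le X_2$ and, for each $r$, the exceptional integers in $(X_{r-1},X_r]$. Then $\sum_{N\in\mathcal E}1/N\ll1+\sum_r r^{-2}$. In the $r$-th range we have $\log X_r\le2\log N$ and $\log r\ll\log\log\log N$, which gives (iii).

\medskip
\paragraph{\textbf{Short intervals}}
Now take $Y=X$ and $I=[X,X+H]$. On $A_0$ we have $X|z|\ll X/H$, so Lemma \ref{arcs} gives $b_0\ll X\log^3(2X/H)$. For $j\ge1$ the set $A_j$ meets $\Odi{1}$ dyadic arcs, whence $b_j\ll XL^2$, and it is empty unless $2^j\le H/2$. We may therefore take $\sigma\ll XL^2(\log H)^{1/2}$. Theorem \ref{short-Th} follows from \eqref{EG} and Lemma \ref{lacunary}, with $6^{1/2}V$ in place of $V$.

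\section{Proof of Theorem \ref{limit-Th}}

In this section implied constants may depend on $\eps$, but not on the parameter $\eta\in(0,1)$ chosen below. Fix a smooth $w\ge0$ that is supported in $[1,2]$ and positive on $(1,2)$. Let $X$ be a large multiple of $6$ and $L=\log X$. Let $\mathcal K$ be the set of integers $k$ with $X^{\eps/2}\le4^k\le X^\eps$, so that $K=|\mathcal K|\asymp L$. With $T_k=2\pi4^k$ we define
\[
h(x)=w(x)\sum_{k\in\mathcal K}T_k^{1/2}\cos(T_kx),\qquad
p_X(n)=\eta LX^{-1/2}h(n/X)\Lambda(n).
\]
We shall take
\[
f=\Lambda+\sum_{j\ge1}\kappa_jp_{X_j},\qquad\kappa_j\in\{-1,0,1\},
\]
where $X_1$ is large and $X_{j+1}\ge X_j^3$. Since $h\ll X^{\eps/2}$, property (a) holds, and so $f\ge0$, for every choice of the $\kappa_j$.

\medskip
\paragraph{\textbf{The Dirichlet series}}
Let $\widetilde h(s)=\int h(x)x^{s-1}\dx x$, with $|\Re s|\le2$ and $t=\Im s$. The $k$-th summand of $h$ leads to the phases $\pm T_kx+t\log x$. If $T_k/2\le|t|\le4T_k$, it contributes $\Odi{1}$ by the second derivative test. Otherwise it contributes $\Odi{(T_k+|t|)^{-2}}$ by repeated integration by parts. Writing $\chi_X(t)$ for the indicator of $X^{\eps/2}\le|t|\le30X^\eps$, we get
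\[
\widetilde h(s)\ll\chi_X(t)+X^{-\eps/4}(1+|t|)^{-3/2}.
\]
For $1/2\le\Re s\le2$, Mellin inversion gives
\[
\sum_n\frac{\Lambda(n)h(n/X)}{n^s}
=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(u)X^{u-s}\,\widetilde h(u-s)\,\dx u .
\]
We move the path to $\Re u=3/4$, where $\zeta'/\zeta(u)\ll\log(|\Im u|+2)$ on RH. The residue is $X^{1-s}\widetilde h(1-s)$, and the new integral is $\ll X^{1/4+\eps}L\log(|t|+2)$. Since $L\ll\log|t|$ on the support of $\chi_X$, it follows that
\[
\sum_np_X(n)n^{-s}\ll\bigl(\eta\chi_X(t)+X^{-\eps/5}\bigr)\log(|t|+2).
\]
For $\Re s>2$ this bound is trivial. The functions $\chi_{X_j}$ have disjoint supports, which tend to infinity. So the sum of these Dirichlet polynomials over $j$ converges locally uniformly in $\Re s>1/2$. Fixing $\eta$ small and taking $X_1$ large, we obtain (b) for every choice of the $\kappa_j$.

\medskip
\paragraph{\textbf{The quadratic term}}
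For $5X/2<N\le7X/2$ let $q(N)=\sum_{a+b\le N}p_X(a)p_X(b)$. On RH we have $\sum_{n\le y}\Lambda(n)=y+\Odi{y^{1/2}\log^2y}$ for $y\ge2$. Since $h'\ll X^{3\eps/2}$, partial summation gives, uniformly in $y$,
\[
\sum_{n\le y}\Lambda(n)h(n/X)=\int_0^yh(x/X)\,\dx x+\Odi{X^{1/2+3\eps/2}L^2}.
\]
Applying this in each variable we find
\[
q(N)=\eta^2L^2X\int_0^{N/X}(h*h)(x)\,\dx x+\Odi{X^{1/2+2\eps}L^4},
\]
where $(h*h)(x)=\int h(y)h(x-y)\,\dx y$. Write the cosines as exponentials. A term with indices $k,l$ oscillates in $y$ with frequency $\gg T_k+T_l$, unless $k=l$ and the two signs agree. Integration by parts thus gives
\[
(h*h)(x)=\frac12(w*w)(x)\sum_{k\in\mathcal K}T_k\cos(T_kx)+\Odi{X^{-\eps}}.
\]
Integrating by parts twice in $x$, we conclude that
\begin{equation}\label{q-eval}
q(N)=\frac12\eta^2L^2X\,(w*w)(N/X)\,\Sigma(N)+\Odi{X},\qquad
\Sigma(N)=\sum_{k\in\mathcal K}\sin\frac{2\pi4^kN}X .
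\end{equation}
Here $w*w\gg1$ on $[5/2,7/2]$.

Since $4^k\equiv1\bmod3$, we have $\Sigma(10X/3)=3^{1/2}K/2$. Next, $N$ runs through a complete system of residues modulo $X$. Also $4X^\eps<X$, and a sum of four numbers $\pm4^k$ vanishes only if they cancel in pairs. So the mean of $\Sigma^2$ is $K/2$ and that of $\Sigma^4$ is at most $3K^2/4$. By the Paley--Zygmund inequality, $\Sigma(N)^2\ge K/4$ for at least $X/12$ values of $N$. For large $X$, \eqref{q-eval} now gives
\begin{equation}\label{q-large}
q(10X/3)\gg\eta^2XL^3,\qquad
|q(N)|\gg\eta^2XL^{5/2}\ \text{ for at least $X/12$ values of $N$}.
\end{equation}

\paragraph{\textbf{End of the proof}}
Suppose that $\kappa_1,\dots,\kappa_{j-1}$ have been chosen, and let $X=X_j$. For $N\le7X/2$ the value $D_f(N)$ does not depend on the $\kappa_i$ with $i>j$. Denote it by $D^{\kappa}(N)$ when $\kappa_j=\kappa$. As $D_f(N)$ is a quadratic form in $f-1$,
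\[
D^{1}(N)+D^{-1}(N)-2D^{0}(N)=2q(N).
\]
So for each $N\in(5X/2,7X/2]$ there is a $\kappa$ with $|D^\kappa(N)|\ge|q(N)|/2$. For odd $j$ we choose a $\kappa_j$ that works for $N=10X/3$. For even $j$ we choose one that works for at least $X/36$ of the values of $N$ in \eqref{q-large}. This gives (c), and Theorem \ref{limit-Th} is proved.

\begin{thebibliography}{99}

\bibitem{Banks}
W.~D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BEP}
G.~Bhowmik, A.-M. Ernvall-Hyt\"onen and N.~Paloj\"arvi, \emph{Explicit estimates for the Goldbach summatory function}, arXiv:2411.00323.

\bibitem{BSP}
G.~Bhowmik and J.-C. Schlage-Puchta, \emph{Mean representation number of integers as the sum of primes}, Nagoya Math. J. \textbf{200} (2010), 27--33.

\bibitem{CCCM}
E.~Carneiro, V.~Chandee, A.~Chirre and M.~B. Milinovich, \emph{On Montgomery's pair correlation conjecture: a tale of three integrals}, J. Reine Angew. Math. \textbf{786} (2022), 205--243.

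\bibitem{CWW}
S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem{Fujii}
A.~Fujii, \emph{An additive problem of prime numbers. II}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{67} (1991), 248--252.

\bibitem{Gallagher}
P.~X. Gallagher, \emph{Some consequences of the Riemann hypothesis}, Acta Arith. \textbf{37} (1980), 339--343.

\bibitem{Goldston}
D.~A. Goldston, \emph{On the function $S(T)$ in the theory of the Riemann zeta-function}, J. Number Theory \textbf{27} (1987), 149--177.

\bibitem{GGOS}
D.~A. Goldston, S.~M. Gonek, A.~E. \"Ozl\"uk and C.~Snyder, \emph{On the pair correlation of zeros of the Riemann zeta-function}, Proc. London Math. Soc. (3) \textbf{80} (2000), 31--49.

\bibitem{GM}
D.~A. Goldston and H.~L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, Analytic Number Theory and Diophantine Problems, Progr. Math. 70, Birkh\"auser, 1987, 183--203.

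\bibitem{GS}
D.~A. Goldston and A.~I. Suriajaya, \emph{On an average Goldbach representation formula of Fujii}, Nagoya Math. J. \textbf{250} (2023), 511--532.

\bibitem{GY}
D.~A. Goldston and L.~Yang, \emph{The average number of Goldbach representations}, arXiv:1601.06902.

\bibitem{Granville}
A.~Granville, \emph{Refinements of Goldbach's conjecture, and the generalized Riemann hypothesis}, Funct. Approx. Comment. Math. \textbf{37} (2007), 159--173; corrigendum, ibid. \textbf{38} (2008), 235--237.

\bibitem{HL}
G.~H. Hardy and J.~E. Littlewood, \emph{Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes}, Acta Math. \textbf{41} (1918), 119--196.

\bibitem{Ingham}
A.~E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, 1932.

\bibitem{LP}
A.~Languasco and A.~Perelli, \emph{On Linnik's theorem on Goldbach numbers in short intervals and related problems}, Ann. Inst. Fourier \textbf{44} (1994), 307--322.

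\bibitem{LZ}
A.~Languasco and A.~Zaccagnini, \emph{The number of Goldbach representations of an integer}, Proc. Amer. Math. Soc. \textbf{140} (2012), 795--804.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 181--193.

\bibitem{SV}
B.~Saffari and R.~C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences. II}, Ann. Inst. Fourier \textbf{27} (1977), no.~2, 1--30.

\bibitem{Selberg}
A.~Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
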